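\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\proj}{Proj}
\DeclareMathOperator{\rad}{Rad}
\DeclareMathOperator{\tor}{Tor}
\DeclareMathOperator{\rank}{rank}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Scal}{\mathcal S}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\alg}[1]{\medskip\noindent\textbf{Algorithm} \textsc{#1}}

\title{Computing Projective Implicit Representations and\\ Resolutions of Poset Towers in Optimal Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
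A \emph{poset tower} is a commutative diagram of simplicial complexes and simplicial maps over a finite poset. Its chain modules are usually not projective, so they must be replaced before its homology can be computed from graded matrices. Dey and Russold compute such a replacement for one homological degree, called a projective implicit representation (PiRep), in $O(n^2t)$ time. Here $n$ counts simplex generators and edge events, and $t$ is the size of the Hasse diagram. We give an $O(nt)$ algorithm over any field and show that there are towers for which every PiRep has size $\Omega(nt)$. We then determine the cost of replacing longer pieces of the chain complex. It is $\Theta(nt^{\lceil (s+1)/2\rceil})$ for a fixed number $s$ of consecutive positive degrees, $\Theta(nt^{\lceil h/2\rceil})$ for the whole complex over posets of fixed height $h\geq2$, and exponential in $t$ for unbounded height. The upper bounds come from a sparse subcomplex of the bar resolution. Finally, over $\F_2$, we compute minimal presentations of the chain modules in $O(nt)$ time, and minimal second terms of their resolutions in randomized $\tilde O(n^2t^2)$ time instead of $O(n^\omega t^{\omega+1})$. Lowering either exponent in $n^2t^2$ would give a subquadratic algorithm for the rank of a sparse matrix.
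\end{abstract}

\section{Introduction}

Persistent homology records how the homology of a space changes along an indexing poset $P$ \cite{ELZ}. In computations, the spaces are simplicial complexes and the transition maps are simplicial. Such a diagram $K\colon P\to\mathbf{SCpx}$ over a finite poset is called a \emph{poset tower} \cite{DR}. Its homology $H_\ell(K)$ is a $P$-persistence module, obtained from the segment $C_{\ell-1}\leftarrow C_\ell\leftarrow C_{\ell+1}$ of simplicial chain modules. This segment can be written in terms of graded matrices only if its terms are projective, which fails for most towers. One therefore looks for a segment of projective modules with the same homology, a \emph{projective implicit representation} (PiRep). In this work, we determine how expensive this replacement is for one degree, for several degrees, and for the whole chain complex.

\medskip
\textbf{From one-critical filtrations to poset towers.} If all maps are inclusions and each simplex enters at a single grade, the boundary matrices already form a PiRep. This is the kind of input expected by algorithms for minimal presentations of homology \cite{LW,DLM}. Other inputs have to be converted. Conversions are known for one-parameter towers \cite{DFW,KeS} and for multi-critical filtrations over grids \cite{CSV,BDKRS}. Dey and Russold \cite{DR} treat arbitrary poset towers of constant dimension over $\F_2$. Their bounds, which to our knowledge are the best available, appear in Table~\ref{tab:results}. There $n$ is the number of simplex generators and edge events, and $t$ is the number of vertices and edges of the Hasse diagram. They also ask whether the whole chain complex can be replaced by projective modules, and expect that this cannot be done efficiently in general.

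\begin{table}[h]
\centering\small
\begin{tabular}{l|l|l|l}
Task & \cite{DR} & This paper & Lower bound\\ \hline
PiRep of $H_\ell(K)$, $\ell\geq1$ & $O(n^2t)$ & $O(nt)$ & $\Omega(nt)$\\
$s$ consecutive positive degrees & & $O(nt^{\lceil (s+1)/2\rceil})$ & $\Omega(nt^{\lceil (s+1)/2\rceil})$\\
Resolution of $C_\bullet$, height $h\geq2$ & & $O(nt^{\lceil h/2\rceil})$ & $\Omega(nt^{\lceil h/2\rceil})$\\
Resolution of $C_\ell$ up to the second term & $O(n^2t)$ & $O(nt)$ & $\Omega(nt)$\\ \hline
Minimal presentation of $C_\ell$ & $O(nt\alpha(n))$ & $O(nt)$ & $\Omega(nt)$\\
\quad with some second term & $O(n^2t)$ & $O(nt\log n\log\log n)$ & $\Omega(nt\log n)$\\
\quad with a minimal second term & $O(n^\omega t^{\omega+1})$ & $\tilde O(n^2t^2)$ randomized & Theorem~\ref{thm:hard}\\
 & & $O(n^\omega t^\omega)$ deterministic &
\end{tabular}
\caption{Running times for fixed $s$ and $h$. Our results above the line hold over every field, and those below it over $\F_2$. The $\Omega$-bounds are unconditional bounds on the size of the output.}
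\label{tab:results}
\end{table}

\textbf{Contributions.} Our upper bounds are collected in Theorem~\ref{thm:main} and rest on three constructions.

The first computes a PiRep in $O(nt)$ time. The algorithm of \cite{DR} starts from minimal presentations and then spends $O(n)$ time per column on paths in a spanning forest. We give up minimality of the relations. At every grade, we connect each generator directly to a chosen representative of its simplex. All remaining maps are then given by formulas with a constant number of terms.

The second construction handles any number of degrees. The $k$-th term of the bar resolution is indexed by chains of $k+1$ grades. We show that it is enough to keep the chains that are made of about $k/2$ Hasse edges, possibly preceded by the grade of a generator. The result is a strict double complex, so no higher homotopies have to be computed. Its size matches our lower bounds simultaneously in $n$, in the number of grades, and in $t$. This answers the question of \cite{DR} for bounded height, and we confirm their expectation for unbounded height.

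The third construction reduces the minimal second term at each grade to the cokernel of one small sparse matrix. Here our optimality statement is weaker. It is conditional, and it concerns only running times of the form $O(n^at^b)$.

Several ingredients come from earlier work. The formula that assembles a PiRep, the view of relations as edges of a graph, and the use of layered posets for lower bounds are from \cite{DR}. Trading minimality for short paths was used for bifiltrations by Bauer, Dey, Kerber, Russold, and S\"ols \cite{BDKRS}, who also showed that minimal complexes can need more matrix entries than non-minimal ones. Our condition on chains is a poset version of Gale's evenness condition for cyclic polytopes \cite{Gale}. For related problems, Brown and Draganov \cite{BD} compute minimal resolutions of general modules by matrix reduction, and Luo, Morozov, and Scoccola \cite{LMS} compute minimal presentations of $H_0$ of filtered graphs. Russold \cite{Rus} recently proved that computing Betti tables over posets is hard when the degree is part of the input. We instead fix the degree and ask for the exact exponent.

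\medskip
\textbf{Outline.} Section~\ref{sec:background} fixes definitions. Section~\ref{sec:theory} contains the homological algebra, including the pruned bar resolution. Section~\ref{sec:algorithm} describes the algorithms and ends with the main theorem. Section~\ref{sec:correctness} proves their correctness, Section~\ref{sec:lower} proves the lower bounds, and Section~\ref{sec:conclusion} lists what remains open. The appendices contain three short omitted proofs and a linear algebra routine.

\section{Poset towers, resolutions, and algebraic background}\label{sec:background}

\textbf{Notation.} The elements of the finite poset $P$ are called \emph{grades}. We write $y\prec x$ if $x$ covers $y$. The Hasse diagram has $t_0$ vertices and $t_1$ edges, and $t=t_0+t_1$. Let $w_x$ be the number of $y\prec x$, so that $\sum_xw_x=t_1$, and let $w=\max(1,\max_xw_x)$. A \emph{chain} is a totally ordered subset, possibly empty. For a non-empty chain $c$, we put $c^-=c\setminus\{\min c\}$. The \emph{height} of $P$ is the largest value of $|c|-1$. We abbreviate
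\[
\tau_k\coloneqq t_0^{\,k\bmod 2}\;t^{\lfloor k/2\rfloor}\ \leq\ t^{\lceil k/2\rceil},
\]
so that $\tau_1=t_0$, $\tau_2=t$, and $\tau_3=t_0t$. The symbol $\tilde O$ hides logarithmic factors. We let $\omega>2$ be any constant such that $r\times r$ matrices can be multiplied in $O(r^\omega)$ time.

\medskip
\textbf{Coefficients.} We work over an arbitrary field $\Bbbk$ unless $\F_2$ is specified. Simplices are oriented by the order of their vertex labels. On chain spaces, a simplicial map sends a simplex to zero or to plus or minus a simplex.

\subsection{Poset towers and projective modules}

A \emph{$P$-persistence module}, or \emph{module}, is a functor from $P$ to finite-dimensional vector spaces. The module $\proj[x]$ equals $\Bbbk$ at all grades $\geq x$, with identity maps, and is zero elsewhere. The projective modules are the finite direct sums of such \emph{summands}. Each summand $\proj[x]$ has a \emph{generator of grade $x$}, and a morphism to $M$ is specified by sending this generator to an arbitrary element of $M(x)$. Morphisms between projective modules are thus given by \emph{graded matrices}. If $M$ is a submodule of a projective module, we regard $M(y)$ as a subspace of $M(x)$ for $y\leq x$.

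\begin{definition}[Poset tower \cite{DR}]
A poset tower is a functor $K$ from $P$ to finite simplicial complexes. A \emph{simplex generator} $g_\sigma^x$ is a simplex $\sigma\in K(x)$ that is not in the image of $K(y\prec x)$ for any $y\prec x$. An \emph{edge event} is a Hasse edge $y\prec x$ together with a vertex of $K(y)$ whose image has a different label, and that label. We write $\Scal$ and $\Ccal$ for the sets of simplex generators and edge events, and $n=|\Scal|+|\Ccal|$.
\end{definition}

As in \cite{DR}, the dimension of the simplices is bounded by a constant throughout. We write $C_\ell$ for the module of simplicial $\ell$-chains. Let $G_\ell$ be the projective module with one generator of grade $x$ for each $g_\sigma^x\in\Scal$ with $\dim\sigma=\ell$. Define $\alpha_\ell\colon G_\ell\to C_\ell$ by $g_\sigma^x\mapsto\sigma$, and put $Y_\ell=\ker\alpha_\ell$. We write $g\leq x$ if the generator $g$ has grade at most $x$, and we drop the index $\ell$ when no confusion can arise.

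\subsection{Projective resolutions}

We recall some standard facts \cite{ASS,Mit}. The \emph{radical} of $M$ is given by $\rad M(x)=\sum_{y\prec x}\im M(y\prec x)$. A morphism $Q\to M$ with $Q$ projective is a \emph{projective cover} if, for every $x$, the generators of grade $x$ map to a basis of $M(x)/\rad M(x)$. It is then surjective, and its kernel lies in $\rad Q$. An exact sequence $0\leftarrow M\leftarrow Q_0\leftarrow\dots\leftarrow Q_i$ with projective $Q_j$ is a \emph{resolution up to the $i$-th term}, and a \emph{presentation} if $i=1$. It is \emph{minimal} if each map is a projective cover of its image.

\begin{lemma}[\cite{DR}]\label{lem:cover}
The morphism $\alpha_\ell$ is a projective cover. In particular, each $K(x)$ has at most $n$ simplices.
\end{lemma}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

Let $\tor_i$ denote the left derived functors of $M\mapsto\bigoplus_xM(x)/\rad M(x)$. We write $\beta_i(M)$ for the dimension of $\tor_i(M)$, and $\beta_{i,x}(M)$ for the contribution of the grade $x$. The $i$-th term of a minimal resolution has exactly $\beta_{i,x}(M)$ summands $\proj[x]$, and that of any other resolution has at least as many.

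\begin{definition}[Bar resolution]
For a module $M$ over a finite poset $Q$, let $N(Q;M)$ be the chain complex with $N_i=\bigoplus_{c=\{x_0<\dots<x_i\}}M(x_0)$. We write $[m;c]$ for an element of the summand $c$. The differential is
\[
\delta[m;c]=[M(x_0\leq x_1)m;\,c^-]+\sum_{j=1}^i(-1)^j[m;\,c\setminus\{x_j\}]\qquad(i\geq1).
\]
The \emph{bar resolution} of a $P$-persistence module $M$ is $B(M)(x)\coloneqq N(P_{\leq x};M)$.
\end{definition}

The chain $c$ contributes $M(\min c)\otimes\proj[\max c]$ to $B(M)$. With the augmentation $[m;\{x_0\}]\mapsto M(x_0\leq x)m$, the complex $B(M)$ is a projective resolution that is functorial in $M$. A contraction at the grade $x$ is given, up to sign, by appending $x$ to the chain. In particular, $\tor_i=0$ whenever $i$ exceeds the height of $P$. The homology of a poset always means that of its order complex.

\begin{lemma}\label{lem:betti}
Let $K$ be zero-dimensional and let $K(x)$ be a single vertex. Let $E_x$ be the set of pairs $(y,v)$ with $y<x$ and $v\in K(y)$, ordered by $(y,v)\leq(z,K(y\leq z)v)$. Then $\beta_{i,x}(C_0)=\dim\tilde H_{i-1}(E_x)$.
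\end{lemma}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

\subsection{Projective implicit representations}

\begin{definition}[PiRep]
A \emph{PiRep of length $s\geq1$ in degree $\ell$} is a chain complex
\[
D_{\ell-1}\xleftarrow{d_\ell}D_\ell\xleftarrow{d_{\ell+1}}\dots\xleftarrow{d_{\ell+s}}D_{\ell+s}
\]
of projective modules whose homology at $D_j$ is isomorphic to $H_j(K)$ for $\ell\leq j<\ell+s$. A \emph{resolution of $C_\bullet$} is a bounded-below complex of projective modules with a quasi-isomorphism to $C_\bullet$. The \emph{size} of a complex is the number of its summands plus the number of its non-zero matrix entries.
\end{definition}

For $s=1$ this is a PiRep of $H_\ell(K)$ in the sense of \cite{DR}. No map between $D_\bullet$ and $C_\bullet$ is required, and our lower bounds hold in this generality.

\section{Constructing PiReps from sparse resolutions}\label{sec:theory}

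\subsection{Assembling a PiRep}

For a single degree, we use the construction of Dey and Russold, with signs added.

\begin{proposition}[\cite{DR}]\label{prop:assemble}
For all $j$, let $0\leftarrow C_j\xleftarrow{\alpha_j}G_j\xleftarrow{p_j^1}R_j\xleftarrow{p_j^2}RR_j$ be a resolution up to the second term. Let $f^0_j\colon G_j\to G_{j-1}$, $f^1_j\colon R_j\to R_{j-1}$, and $\vartheta_j\colon G_j\to R_{j-2}$ satisfy
\begin{equation}\label{eq:lifts}
\alpha f^0=\partial\alpha,\qquad p^1f^1=f^0p^1,\qquad p^1\vartheta=f^0f^0 .
\end{equation}
Then $G_{\ell-1}\xleftarrow{d_\ell}G_\ell\oplus R_{\ell-1}\xleftarrow{d_{\ell+1}}G_{\ell+1}\oplus R_\ell\oplus RR_{\ell-1}$ is a PiRep of $H_\ell(K)$, where
\[
d_\ell=\begin{pmatrix}f^0_\ell&p^1_{\ell-1}\end{pmatrix},\qquad
d_{\ell+1}=\begin{pmatrix}f^0_{\ell+1}&p^1_\ell&0\\-\vartheta_{\ell+1}&-f^1_\ell&p^2_{\ell-1}\end{pmatrix}.
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

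\subsection{Pruning the bar resolution}

Extending Proposition~\ref{prop:assemble} to more degrees would require higher homotopies. We avoid them by working inside the bar resolution.

\begin{definition}[Gale chains]
A \emph{block} of a finite poset $Q$ is a single grade or a pair $\{y\prec x\}$. Let $\Gamma_{2j}(Q)$ be the set of chains that are unions of at most $j$ blocks. Let $\Gamma_{2j+1}(Q)$ consist of the empty chain and all chains $c$ with $c^-\in\Gamma_{2j}(Q)$.
\end{definition}

Each $\Gamma_k(Q)$ is closed under taking subsets, and $|\Gamma_k(P)|=O(\tau_k)$ for fixed $k$. If $Q'\subseteq Q$ is convex, such as $Q_{>a}$ or $Q_{\leq x}$, then $\Gamma_k(Q')$ consists of the members of $\Gamma_k(Q)$ contained in $Q'$. We therefore just write $\Gamma_k$. For a non-empty chain $c\subseteq Q_{>a}$, we have
\begin{equation}\label{eq:recursion}
\{a\}\cup c\in\Gamma_{2j+2}\iff c\in\Gamma_{2j}\ \text{ or }\ \big(a\prec\min c\text{ and }c^-\in\Gamma_{2j}\big),
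\end{equation}
because a block of $\{a\}\cup c$ containing $a$ is either $\{a\}$ or $\{a\prec\min c\}$.

\begin{definition}[Pruned bar complex]
Let $M$ be a module over $Q$ and let $A$ be a family of subspaces $A(a)\subseteq M(a)$, not necessarily a submodule. We say that $A$ \emph{generates} $M$ if $M(x)=\sum_{a\leq x}M(a\leq x)A(a)$ for all $x$. Let $N^k(Q;M,A)\subseteq N(Q;M)$ be spanned by the elements $[m;c]$ with
\[
c\in\Gamma_k,\qquad\text{or}\qquad c^-\in\Gamma_k\ \text{ and }\ m\in A(\min c).
\]
We denote the quotient $N(Q;M)/N^k(Q;M,A)$ by $T^k(Q;M,A)$.
\end{definition}

The span $N^k$ is a subcomplex. Indeed, the first term of $\delta[m;c]$ is supported on $c^-\in\Gamma_k$, while the other terms keep $m$ and $\min c$ and shrink $c^-$. The next lemma is the key step.

\begin{lemma}\label{lem:gale}
For every $k\geq0$, every finite poset $Q$, and every module $M$ over $Q$, the following hold.
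\begin{itemize}
\item[$(a_k)$] $H_i\big(T^k(Q;M,0)\big)=0$ for $i<k$.
\item[$(b_k)$] If $A$ generates $M$, then $H_i\big(T^k(Q;M,A)\big)=0$ for $i\leq k$.
\end{itemize}
\end{lemma}

\begin{proof}
Statement $(a_0)$ is vacuous. We show $(a_k)\Rightarrow(b_k)$, $(a_{2j})\Rightarrow(a_{2j+1})$, and $(b_{2j})\Rightarrow(a_{2j+2})$.

\emph{Proof of $(a_k)\Rightarrow(b_k)$.} Let $F=\bigoplus_aA(a)\otimes\proj[a]$. The natural map $F\to M$ is surjective. Call its kernel $L$, and let $A'(a)\subseteq F(a)$ be the summand indexed by $a$. Since $A'(a)$ maps isomorphically to $A(a)$, the sequence $0\to L(a)\to F(a)/A'(a)\to M(a)/A(a)\to0$ is exact. Checking chain by chain, we obtain an exact sequence of complexes
\[
0\to T^k(Q;L,0)\to T^k(Q;F,A')\to T^k(Q;M,A)\to0 .
\]
The pair $(F,A')$ is a direct sum of pairs consisting of some $\proj[a]$ and its subspace $\Bbbk$ at $a$. For such a pair, $N$ is the simplicial chain complex of the order complex of $Q_{\geq a}$. The subcomplex $N^k$ is spanned by the chains $c\subseteq Q_{\geq a}$ with $c\setminus\{a\}\in\Gamma_k$. Both simplicial complexes are cones with apex $a$, so the middle term of the sequence is acyclic. Hence $H_i(T^k(Q;M,A))\cong H_{i-1}(T^k(Q;L,0))$, which vanishes for $i\leq k$.

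\emph{Proof of the other two implications.} Let $k\geq1$. The functor $M\mapsto T^k(Q;M,0)$ is exact. It thus suffices to prove $(a_k)$ for the simple module $S_a$ that is $\Bbbk$ at $a$ and zero elsewhere. The complex $T^k(Q;S_a,0)$ has a basis of chains $\{a\}\cup c\notin\Gamma_k$ with $c\subseteq Q_{>a}$, and $c$ is non-empty because $\{a\}\in\Gamma_k$. The first term of $\delta$ vanishes, so the differential is minus the simplicial boundary of $c$.

If $k=2j+1$, the condition on $c$ is $c\notin\Gamma_{2j}$. The complex is therefore $T^{2j}(Q_{>a};\Bbbk,0)$ shifted up by one degree, where $\Bbbk$ is the constant module. By $(a_{2j})$, its homology vanishes in degrees below $2j+1$.

If $k=2j+2$, let $A$ be $\Bbbk$ at the minimal elements of $Q_{>a}$ and zero elsewhere. This family generates the constant module on $Q_{>a}$. By \eqref{eq:recursion}, the complex is $T^{2j}(Q_{>a};\Bbbk,A)$ shifted up by one degree. By $(b_{2j})$, its homology vanishes in degrees at most $2j+1$.
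\end{proof}

We apply the lemma to all chain modules at once. Let $L_a\subseteq K(a)$ consist of all faces of the simplices $\sigma$ with $g^a_\sigma\in\Scal$, and let $A_q(a)=C_q(L_a)$. Then $\sum_a|L_a|=O(n)$, and $A_q$ generates $C_q$ by Lemma~\ref{lem:cover}. Define a subcomplex of $B(C_q)$ by $B^k(C_q)(x)=N^k(P_{\leq x};C_q,A_q)$. Its terms are projective, since the chain $c$ contributes a subspace of $C_q(\min c)$ tensored with $\proj[\max c]$. Since $L_a$ is a subcomplex, $\partial$ maps $B^k(C_q)$ to $B^k(C_{q-1})$.

For $b\geq0$, let $C_{\geq b}$ be obtained from $C_\bullet$ by setting the terms of degree less than $b$ to zero. Define the total complex
\begin{equation}\label{eq:total}
D^{k,b}_j=\bigoplus_{i+q=j,\ q\geq b}B^k_i(C_q),\qquad d[m;c]=\delta[m;c]+(-1)^{|c|-1}[\partial m;c],
\end{equation}
where $\partial$ is the differential of $C_{\geq b}$.

\begin{theorem}\label{thm:pruned}
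The augmentation $D^{k,b}\to C_{\geq b}$ induces an isomorphism on $H_j$ for $j<k+b$. If $k$ is at least the height of $P$, it is a quasi-isomorphism.
\end{theorem}

\begin{proof}
Let $D$ be the total complex of the full bar resolutions $B(C_q)$, $q\geq b$. The augmentation $D\to C_{\geq b}$ is a quasi-isomorphism. At a grade $x$, the quotient $D/D^{k,b}$ has a finite filtration whose factors are the complexes $T^k(P_{\leq x};C_q,A_q)$, shifted up by $q\geq b$. By Lemma~\ref{lem:gale}$(b_k)$, its homology vanishes in degrees at most $k+b$. The long exact sequence gives the first claim. If $k$ is at least the height, the factors have no terms in degrees above $k$ before the shift, so they are acyclic.
\end{proof}

\begin{corollary}\label{cor:window}
The segment in degrees $\ell-1,\dots,\ell+s$ of $D^{s+1,\ell-1}$ if $\ell\geq1$, and of $D^{s,0}$ if $\ell=0$, is a PiRep of length $s$ in degree $\ell$. If $P$ has height at most $h$, then $D^{h,0}$ is a resolution of $C_\bullet$.
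\end{corollary}

\begin{proof}
For the first claim, $k+b=\ell+s$ in both cases, and $H_j(C_{\geq b})=H_j(K)$ for $j\geq\ell$. The second claim is immediate from Theorem~\ref{thm:pruned}.
\end{proof}

\section{Algorithms}\label{sec:algorithm}

\subsection{Input, output, and data structures}

\textbf{Input:} The Hasse diagram of $P$ and the lists $\Scal$ and $\Ccal$. Each vertex label occurs in a vertex generator or as the target of an edge event, so we take the labels to be integers in $\{1,\dots,n\}$.

\smallskip\noindent
\textbf{Output:} Graded matrices, stored as lists of their non-zero entries.

\smallskip\noindent
\textbf{Roots.} At each grade $x$, we choose for every simplex $\sigma\in K(x)$ one generator $g\leq x$ with $\alpha(x)g=\pm\sigma$. We call $g$ a \emph{root at $x$} and put $\eta_x\sigma=\pm g$, with the same sign. This defines a linear section $\eta_x$ of $\alpha(x)$. The choices at different grades need not be related.

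The map $\rho_x\coloneqq\eta_x\alpha(x)$ fixes the roots, sends every other generator to zero or to plus or minus a root, and has kernel $Y(x)$. Consequently, the elements
\[
e^x_g\coloneqq g-\rho_xg\qquad(g\leq x\text{ not a root at }x)
\]
form a basis of $Y(x)$. The coordinates of $m\in Y(x)$ in this basis are just the coefficients of the non-roots in $m$. Expressing a sparse element of $Y(x)$ in this basis therefore requires no linear algebra.

\smallskip\noindent
\textbf{Graph structure.} Over $\F_2$, we follow \cite{DR} and view the elements $g+g'$ and $g$ of $G(x)$ as edges $\{g,g'\}$ and $\{g,\Omega\}$ of a multigraph, where $\Omega$ is an extra vertex. The matrix of a family of such elements is the incidence matrix with the redundant row $\Omega$ removed. Hence the linear dependencies of the family form the cycle space of the graph, and a spanning forest is a basis of its span. A vector in the span of a forest is expressed in this basis in $O(n)$ time by repeatedly removing leaves. We call this a \emph{tree solve}.

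\subsection{Description of the algorithms}

All loops over grades follow a linear extension of $P$. The first routine tabulates $\alpha(x)$ and $\eta_x$.

\alg{Roots}$(P,\Scal,\Ccal)$. For every grade $x$:
\begin{enumerate}
\item For each $g^x_\sigma\in\Scal$, store the ordered vertex list of $\sigma$ at $x$.
\item For each $y\prec x$ and each $g\leq y$, apply $K(y\prec x)$ to the list of $g$ at $y$ and store the result at $x$.
\item Read off $\alpha(x)g$ from the list of $g$. It is zero if a vertex repeats, and a signed simplex otherwise.
\item Sort these simplices and their facets lexicographically. Choose a root for each simplex and link the simplex to its facets.
\end{enumerate}

The next algorithm builds the data of Proposition~\ref{prop:assemble} for all degrees. The module $R$ has a generator $r^x_g$ of grade $x$ for each $x$ and each non-root $g$ at $x$. Let $\kappa_x\colon G(x)\to R(x)$ be the linear map that sends a non-root $g$ to $r^x_g$ and sends the roots to zero.

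\alg{SparsePiRep}$(P,\Scal,\Ccal)$. Call \textsc{Roots}. Then, for every grade $x$:
\begin{enumerate}
\item For each $g=g^x_\sigma$, set $f^0g=\eta_x\partial\sigma$. Afterwards, for each such $g$, set $\vartheta g=\kappa_xf^0f^0g$.
\item For each non-root $g$ at $x$, set $p^1r^x_g=e^x_g$ and $f^1r^x_g=\kappa_xf^0e^x_g$.
\item For each $y\prec x$ and each non-root $g$ at $y$, add a generator of grade $x$ to $RR$, and let $p^2$ send it to $r^y_g-\kappa_xe^y_g$.
\end{enumerate}

As an example, let $K$ be a single vertex at every grade of the poset $a_1,a_2\prec b_1,b_2\prec c$. It has two generators $g_1,g_2$, and we choose $g_1$ as the root at $b_1,b_2,c$. We obtain relations $r^{b_1},r^{b_2},r^c$, all mapping to $g_2-g_1$, and two columns $r^{b_1}-r^c$ and $r^{b_2}-r^c$ of $p^2$. The relation $r^c$ is redundant. In general, such redundant relations are what keeps all columns short. On a one-critical filtration every generator is a root, and the algorithm returns the usual boundary matrices.

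The complex $D^{k,b}$ is written down directly.

\alg{Resolve}$(P,\Scal,\Ccal,k,b)$. Call \textsc{Roots}. Then:
\begin{enumerate}
\item List $\Gamma_k(P)$.
\item List the elements $[\sigma;c]$ with $\emptyset\neq c\in\Gamma_k$ and $\sigma\in K(\min c)$, and the elements $[\sigma;\{a\}\cup c]$ with $\sigma\in L_a$, $c\in\Gamma_k$, and $c\subseteq P_{>a}$. Discard duplicates and those with $\dim\sigma<b$.
\item Compute the column of each element by \eqref{eq:total}, using $C(x_0\leq x_1)\sigma=\alpha(x_1)\eta_{x_0}\sigma$.
\end{enumerate}

The last algorithm works over $\F_2$ in a fixed degree $\ell$. It computes a minimal presentation $\hat p^1\colon\hat R\to G$ and, optionally, a second term $\hat p^2$. Put $V_x=\bigoplus_{y\prec x}Y(y)$, with inclusions $\iota_y\colon Y(y)\to V_x$. We regard its basis vectors $\iota_ye^y_g$ as the edges of a multigraph $\mathcal U_x$. The routine \textsc{Complement} of Appendix~\ref{app:complement} takes a matrix and returns vectors whose classes form a basis of its cokernel.

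\alg{Minimize}$(P,\Scal,\Ccal,\ell)$. Call \textsc{Roots}. Then, for every grade $x$:
\begin{enumerate}
\item Compute a spanning forest $\mathcal T_x$ of $\mathcal U_x$. Extend it to a spanning forest of the union of $\mathcal U_x$ and all edges $e^x_g$. For each added edge, give $\hat R$ a generator of grade $x$ that maps to this edge.
\item Let $\mathcal H_x$ be the graph whose edges are the new generators of $\hat R$ and those in the forests $\mathcal F_y$, $y\prec x$. Compute a spanning forest $\mathcal F_x$ of $\mathcal H_x$. Let $\lambda_x\colon Y(x)\to\hat R(x)$ be the section of $\hat p^1(x)$ given by a tree solve in $\mathcal F_x$.
\item (Option 1: a sparse second term.) Add a basis of the cycle space of $\mathcal H_x$ to $\hat p^2$, as columns of grade $x$.
\item (Option 2: a minimal second term.)
\begin{enumerate}
\item For each $z<x$, choose $\pi(z)$ with $z\leq\pi(z)\prec x$.
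\item Form the matrix $W_x$ with the columns $\iota_{\pi(z)}e^z_g+\iota_{\pi(z')}e^z_g\in V_x$, for all $z\prec z'<x$ and all non-roots $g$ at $z$.
\item Delete the rows of $W_x$ indexed by $\mathcal T_x$, and call \textsc{Complement} on the result.
\item Complete each returned vector, using edges of $\mathcal T_x$, to an element $v=(v_y)_{y\prec x}$ of the cycle space of $\mathcal U_x$. Add the column $\phi(v)\coloneqq\sum_{y\prec x}\lambda_yv_y$ of grade $x$ to $\hat p^2$.
\end{enumerate}
\end{enumerate}

\subsection{Time complexity analysis}

We use the word RAM model. Tuples of constant length with polynomially bounded integer entries are sorted by radix sort.

\smallskip
\textbf{Analysis of \textsc{Roots}.} For each Hasse edge, we load its events into an array and process at most $n$ lists of constant length. Sorting takes $O(n)$ time per grade. The total is $O(nt)$. Afterwards, testing $g\leq x$ and evaluating $\alpha(x)$, $\eta_x$, $\rho_x$, or $\partial$ on a basis element take constant time.

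\smallskip
\textbf{Analysis of \textsc{SparsePiRep}.} The modules $G$, $R$, and $RR$ have at most $n$, $nt_0$, and $nt_1$ summands. The columns of $p^1$ and $p^2$ have at most two and three entries. Every column of the five maps is obtained from $O(1)$ table entries. The total is $O(nt)$.

\smallskip
\textbf{Analysis of \textsc{Resolve}.} Fix $k\geq1$. We list $\Gamma_k$ by running through the $O(\tau_k)$ tuples of at most $\lfloor k/2\rfloor$ blocks, with one extra grade if $k$ is odd. For $k\geq3$, this needs a table of the order relation, which takes $O(t_0t)\subseteq O(\tau_k)$ time to compute. For $k\leq2$, no table is needed. In step 2, a grade $a$ with $L_a\neq\emptyset$ carries a generator, so $a<\min c$ can be tested with the table from \textsc{Roots}. We obtain $O(n\tau_k)$ elements, each with $O(1)$ entries in its column. Sorting removes duplicates and assigns row indices. The output has size $O(n\tau_k)$, and the time is $O(n\tau_k+nt)$.

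\smallskip
\textbf{Analysis of \textsc{Minimize}.} The graphs in steps 1 and 2 have at most $n+1$ vertices and $O(n(w_x+1))$ edges. Their spanning forests are found by graph search, after contracting $\mathcal T_x$ for the extension in step 1. These steps take $O(nt)$ time in total.

For Option 1, we use the following theorem of Abraham and Neiman \cite{AN}. In a connected simple graph with $\nu$ vertices and $m$ edges, a spanning tree whose fundamental cycles have total length $O(m\log\nu\log\log\nu)$ can be computed in time $O(m\log\nu\log\log\nu)$. We apply it to each component of $\mathcal H_x$ after setting parallel edges aside, each of which contributes a cycle of length two. The total time is $O(nt\log n\log\log n)$. There are at most $nw_x$ columns of grade $x$.

For Option 2, a backward search from the predecessors of $x$ finds $\pi$ in $O(t)$ time. The matrix $W_x$ has at most $nw_x$ rows, at most $nt_1$ columns, and at most four entries per column. It is built in $O(nt)$ time. By Proposition~\ref{prop:complement}, \textsc{Complement} takes $\tilde O(nt\cdot nw_x)$ randomized time or $O(nt\,(nw_x)^{\omega-1})$ deterministic time. Step 4(d) handles at most $nw_x$ vectors, each with $w_x+1$ tree solves, which takes $O(n^2w_x^2)$ time. Summing over $x$ gives $\tilde O(n^2t^2)$ and $O(n^\omega t^2w^{\omega-2})$, respectively.

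\smallskip
Together with Corollary~\ref{cor:window} and the correctness proofs in Section~\ref{sec:correctness}, this gives our main theorem. Parts 1--4 correspond to the four parts of the main theorem of \cite{DR}.

\begin{theorem}\label{thm:main}
Let $K$ be a poset tower of constant dimension, given by the Hasse diagram of $P$ and the lists $\Scal$ and $\Ccal$. The following can be computed for every $\ell$.
\begin{enumerate}
\item Over $\F_2$, a minimal presentation of $C_\ell$, in $O(nt)$ time.
\item Over any field, a resolution of $C_\ell$ up to the second term, in $O(nt)$ time. Its terms have at most $n$, $nt_0$, and $nt_1$ summands, and its columns have at most three entries. Over $\F_2$, a second term with at most $nt_1$ columns for the minimal presentation can be computed in $O(nt\log n\log\log n)$ time.
\item Over $\F_2$, a minimal resolution of $C_\ell$ up to the second term, in $\tilde O(n^2t^2)$ time with high probability, or deterministically in time $O(n^\omega t^2w^{\omega-2})\subseteq O(n^\omega t^\omega)$.
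\item Over any field, a PiRep of $H_\ell(K)$ with $O(1)$ entries per column, in $O(nt)$ time.
\item Over any field and for fixed $s$, a PiRep of length $s$ in degree $\ell$ of size $O(n\tau_k)$, in $O(n\tau_k+nt)$ time. Here $k=s+1$ if $\ell\geq1$, and $k=s$ if $\ell=0$.
\item Over any field and for $P$ of height at most a fixed $h\geq2$, a resolution of $C_\bullet$, in $O(n\tau_h)$ time.
\end{enumerate}
\end{theorem}

\section{Correctness of the algorithms}\label{sec:correctness}

The tables of \textsc{Roots} are correct because $K$ is a functor, so the list stored in its step 2 does not depend on $y$. The algorithm \textsc{Resolve} lists a basis of $D^{k,b}$ and is correct by Corollary~\ref{cor:window}. Two algorithms remain.

\subsection{Correctness of \textsc{SparsePiRep}}

\begin{proposition}
The output of \textsc{SparsePiRep} satisfies the hypotheses of Proposition~\ref{prop:assemble}.
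\end{proposition}

\begin{proof}
By construction, $\im p^1\subseteq Y$ and $p^1\kappa_x=\mathrm{id}-\rho_x$ on $G(x)$. Therefore
\begin{equation}\label{eq:section}
p^1\kappa_xm=m\qquad\text{for all }m\in Y(x).
\end{equation}
This shows $\im p^1=Y$. It also shows $p^1p^2=0$, because $e^y_g\in Y(y)\subseteq Y(x)$ for $y\prec x$.

To prove $\ker p^1\subseteq\im p^2$, we show by induction along the linear extension that
\begin{equation}\label{eq:homotopy}
u-\kappa_xp^1u\in\im p^2(x)\qquad\text{for all }u\in R(x).
\end{equation}
It is enough to consider $u=r^z_g$ with $z\leq x$. If $z=x$, the left-hand side is zero. Otherwise, choose $y$ with $z\leq y\prec x$ and put $u'=\kappa_yp^1u$. By induction, $u-u'\in\im p^2(y)\subseteq\im p^2(x)$. The element $u'$ is a combination of relations $r^y_{g'}$ of grade exactly $y$, so step 3 gives $u'-\kappa_xp^1u'\in\im p^2(x)$. Finally, $p^1u'=p^1u$ by \eqref{eq:section}. Adding the two differences proves \eqref{eq:homotopy}, and the case $p^1u=0$ gives exactness.

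It remains to check \eqref{eq:lifts} on generators. We have $\alpha f^0g^x_\sigma=\alpha(x)\eta_x\partial\sigma=\partial\sigma$, so $\alpha f^0=\partial\alpha$. It follows that $f^0e^x_g$ and $f^0f^0g^x_\sigma$ are annihilated by $\alpha(x)$. Applying \eqref{eq:section} to these two elements gives the other two identities.
\end{proof}

\subsection{Correctness of \textsc{Minimize}}

\begin{lemma}\label{lem:minp1}
The morphism $\hat p^1\colon\hat R\to Y$ is a projective cover, and it maps the edges of $\mathcal F_x$ to a basis of $Y(x)$. In particular, $\lambda_x$ is well defined and $\hat p^1$ is a minimal presentation.
\end{lemma}

\begin{proof}
The edges of $\mathcal U_x$ span $\rad Y(x)$, so $\mathcal T_x$ is a basis of this space. The edges $e^x_g$ span $Y(x)$. Hence the edges added in step 1 form a basis of $Y(x)/\rad Y(x)$. By induction, the forests $\mathcal F_y$ with $y\prec x$ together span $\rad Y(x)$. So $\mathcal H_x$ spans $Y(x)$, and $\mathcal F_x$ is a basis. Minimality follows with Lemma~\ref{lem:cover}.
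\end{proof}

Put $Z=\ker\hat p^1$ and fix $x$. Let $\mu\colon V_x\to Y(x)$ be the sum of the inclusions. Then $\ker\mu$ is the cycle space of $\mathcal U_x$, and it contains $\im W_x$. The formula in step 4(d) defines a linear map $\phi\colon V_x\to\rad\hat R(x)$ with $\hat p^1\phi=\mu$. The next lemma is an explicit form of the fact that colimits are right exact, with $V_x/\im W_x$ as the colimit of $Y$ over $P_{<x}$.

\begin{lemma}\label{lem:colim}
The map $\phi$ induces an isomorphism $\ker\mu/\im W_x\cong Z(x)/\rad Z(x)$.
\end{lemma}

\begin{proof}
Let $z\leq y\prec x$ and $m\in Y(z)$. Note that $\pi(y)=y$. Following a path from $z$ to $y$ in the Hasse diagram shows that
\begin{equation}\label{eq:transport}
\iota_{\pi(z)}m\equiv\iota_ym\pmod{\im W_x}.
\end{equation}
The space $\rad\hat R(x)$ has as a basis the generators $r$ of $\hat R$ of grade $z<x$. Define $\psi\colon\rad\hat R(x)\to V_x/\im W_x$ by $\psi(r)=\iota_{\pi(z)}\hat p^1r$. By \eqref{eq:transport}, we have $\psi(u)=\iota_y\hat p^1u$ for all $y\prec x$ and $u\in\hat R(y)$. Thus $\psi$ vanishes on $\rad Z(x)=\sum_{y\prec x}Z(y)$.

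Conversely, for $z\leq y\prec x$ and $m\in Y(z)$, we have $\lambda_ym-\lambda_zm\in Z(y)$. So $\phi$ maps each column of $W_x$ into $\rad Z(x)$.

For $m\in Y(y)$ and $u\in\hat R(y)$, we get $\psi\phi(\iota_ym)=\iota_ym$ and $\phi\psi(u)=\lambda_y\hat p^1u\equiv u$ modulo $Z(y)$. Hence $\phi$ and $\psi$ induce mutually inverse isomorphisms
\[
V_x/\im W_x\ \cong\ \rad\hat R(x)/\rad Z(x),
\]
which commute with the maps $\mu$ and $\hat p^1$ to $Y(x)$. By Lemma~\ref{lem:minp1}, $Z(x)\subseteq\rad\hat R(x)$. Passing to the kernels of these two maps gives the claim.
\end{proof}

\begin{proposition}
With either option, $\im\hat p^2=Z$. With Option 2, $\hat p^2$ is a projective cover of $Z$.
\end{proposition}

\begin{proof}
The space $\phi(\ker\mu)$ lies in the cycle space of $\mathcal H_x$, which lies in $Z(x)$. By Lemma~\ref{lem:colim}, the columns of grade $x$ from Option 1 therefore span $Z(x)$ modulo $\rad Z(x)$. Induction on $x$ gives $\im\hat p^2=Z$.

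For Option 2, forgetting the coordinates in $\mathcal T_x$ maps $\ker\mu$ isomorphically onto the space spanned by the other edges of $\mathcal U_x$. So the vectors $v$ in step 4(d) form a basis of $\ker\mu/\im W_x$. By Lemma~\ref{lem:colim}, the columns $\phi(v)$ form a basis of $Z(x)/\rad Z(x)$.
\end{proof}

\section{Lower bounds}\label{sec:lower}

\subsection{The size of PiReps and resolutions}

Let $P(m_0,\dots,m_h)$ consist of antichains of sizes $m_0,\dots,m_h$, called \emph{layers}, with each layer entirely below the next. For $x$ in layer $i$, the order complex of $P_{<x}$ is a join of $i$ discrete sets. Its reduced homology in degree $i-1$ has dimension $\prod_{j<i}(m_j-1)$. By Lemma~\ref{lem:betti}, the constant module satisfies
\begin{equation}\label{eq:layers}
\beta_i(\Bbbk)\ \geq\ m_i\prod_{j<i}(m_j-1).
\end{equation}
This bounds the size of resolutions. A PiRep needs an additional argument, since it need not resolve any chain module and can be much smaller than a presentation of its homology.

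\begin{lemma}\label{lem:tor}
Let $P$ have height at most $s+1$, and suppose $H_j(K)=0$ for $\ell<j<\ell+s$. In every PiRep of length $s$ in degree $\ell$, the module $D_{\ell+s}$ has at least $\beta_s(H_\ell(K))$ summands.
\end{lemma}

\begin{proof}
Put $X=\coker d_{\ell+1}$ and $I=\im d_\ell$. Then $D_\ell\leftarrow\dots\leftarrow D_{\ell+s}$ is a resolution of $X$ up to the $s$-th term, so $D_{\ell+s}$ has at least $\beta_s(X)$ summands. There is an exact sequence $0\to H_\ell(K)\to X\to I\to0$. Since $D_{\ell-1}$ is projective, $\tor_{s+1}(I)\cong\tor_{s+2}(D_{\ell-1}/I)$, and this is zero by the bound on the height. Therefore $\tor_s(H_\ell(K))$ injects into $\tor_s(X)$.
\end{proof}

\begin{theorem}\label{thm:lower}
Let $\nu\geq1$ and $m\geq m'\geq2$ be integers. Over any field, each of the following holds for some tower whose maps are inclusions and which has $n=\Theta(\nu)$, $t_0=\Theta(m)$, and $t=\Theta(mm')$.
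\begin{enumerate}
\item For fixed $h\geq2$, the poset has height $h$, we have $\beta_i(C_0)=\Omega(n\tau_i)$ for all $i\leq h$, and every resolution of $C_\bullet$ has $\Omega(n\tau_h)$ summands.
\item For fixed $\ell$ and $s$, every PiRep of length $s$ in degree $\ell$ has $\Omega(n\tau_k)$ summands, with $k$ as in Theorem~\ref{thm:main}(5). In particular, for $\ell\geq1$, every PiRep of $H_\ell(K)$ has $\Omega(nt)$ summands.
\end{enumerate}
\end{theorem}

Since $t_0\leq t\leq t_0^2$ for every poset, these parameters cover all values of $(n,t_0,t)$ up to constant factors. Taking $m'=2$ gives the corresponding entries of Table~\ref{tab:results}.

\begin{proof}
Take $P=P(m_0,\dots,m_h)$ with $m_0=2$, $m_i=m$ for odd $i$, and $m_i=m'$ for even $i\geq2$. For $h\geq2$, we have $t_0=\Theta(m)$, $t=\Theta(mm')$, and $m_1\cdots m_i=\Theta(\tau_i)$.

For (1), let $K$ be the constant tower with $\nu$ isolated vertices. Then $n=2\nu$ and $C_0=H_0(K)=\Bbbk^\nu$, so \eqref{eq:layers} gives $\beta_i(C_0)=\Omega(n\tau_i)$. A resolution of $C_\bullet$ computes $\tor_h(C_0)$, so it has at least $\beta_h(C_0)$ summands.

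For (2), take $h=s+1$. If $\ell=0$, apply Lemma~\ref{lem:tor} to the tower just constructed. If $\ell\geq1$, let $K(x)$ consist of $\nu$ disjoint copies of the boundary of an $(\ell+1)$-simplex for every $x$ outside layer $0$. At one grade of layer $0$, take one facet from each copy, and at the other take the remaining facets, in both cases with all their faces. All generators lie in layer $0$, so $n=\Theta(\nu)$.

The two complexes in layer $0$ are disjoint unions of discs. Hence $H_\ell(K)$ is zero on layer $0$ and is the constant module $\Bbbk^\nu$ on the other layers, and $H_j(K)=0$ for $j>\ell$. The computation \eqref{eq:layers}, applied to the layers $1,\dots,s+1$, gives
\[
\beta_s(H_\ell(K))\ \geq\ \nu\,m_{s+1}\prod_{j=1}^{s}(m_j-1)=\Omega(n\tau_{s+1}).
\]
Lemma~\ref{lem:tor} completes the proof.
\end{proof}

\begin{corollary}
Without a bound on the height, the worst-case number of summands in a resolution of $C_\bullet$ is $n\,2^{\Theta(t)}$.
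\end{corollary}

\begin{proof}
The total complex of the bar resolutions has at most $n2^{t_0}$ summands. For the lower bound, take $\nu$ isolated vertices over $P(3,\dots,3)$ with $h+1$ layers. Then $n=3\nu$ and $t=12h+3$, and \eqref{eq:layers} gives $\beta_h(C_0)\geq n2^h$.
\end{proof}

\subsection{The cost of minimality}

In this subsection, the field is $\F_2$. We first show that linear time is impossible if one insists on a minimal presentation and also wants a second term.

\begin{proposition}\label{prop:log}
For infinitely many $n$ and every $m\geq n$, there is a tower with $t=\Theta(m)$ such that every second term for a minimal presentation of $C_0$ has $\Omega(nt\log n)$ non-zero entries.
\end{proposition}

\begin{proof}
For every $\gamma$, there is a $4$-regular graph of girth at least $\gamma$ with $2^{O(\gamma)}$ vertices \cite{ES}. Choose an inclusion-minimal set of $n\geq2$ vertices spanning at least $2n-2$ edges, and keep exactly $2n-2$ of these edges. In the resulting graph, any $n'\geq1$ vertices span at most $2n'-2$ edges. By the theorem of Nash-Williams \cite{NW}, such a graph is a union of two forests, which here must be disjoint spanning trees. Moreover, $n\geq\gamma=\Omega(\log n)$.

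Let $P$ consist of the vertices, the edges, two grades $b_1,b_2$, and grades $c_1,\dots,c_m$. Each vertex lies below its edges, each edge of the $i$-th tree lies below $b_i$, and both $b_i$ lie below all $c_j$. Let $K$ be a single vertex at every grade. A minimal presentation has one generator for each vertex of the graph and one relation for each edge, and its matrix is necessarily the incidence matrix. Its kernel is zero at all grades other than the $c_j$. At each $c_j$ it is the cycle space, which has dimension $n-1$. So a second term has at least $m(n-1)$ non-zero columns, each with at least $\gamma$ entries.
\end{proof}

As a bound on the size, Proposition~\ref{prop:log} is tight. Every graph with $\nu$ vertices and $m$ edges has a cycle basis of total length $O(m\log\nu)$ \cite{Riz}, and such bases can be used in Option 1.

We now turn to minimal second terms. For the rank of a matrix with $N$ non-zero entries, the best bound we know is the randomized $\tilde O(N^2)$ bound that goes back to Wiedemann \cite{Wie}. The \emph{$k$-cycle hypothesis} (see \cite{PVW}) asserts that for every $\varepsilon>0$ there is a $k$ such that directed $k$-cycles in graphs with $m$ edges cannot be detected in $O(m^{2-\varepsilon})$ time.

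\begin{theorem}\label{thm:hard}
Suppose that the numbers $\beta_{2,x}(C_0)$ of a zero-dimensional tower can be computed in $O(n^at^b)$ time, possibly with randomization, where $a,b\geq1$. Then there are randomized algorithms for the following tasks.
\begin{enumerate}
\item Computing the rank of a matrix over $\F_2$ with $N$ non-zero entries in $O(N^{\min(a,b)})$ time.
\item Detecting a directed $k$-cycle in $O(m^b)$ time, for every fixed $k$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Edelsbrunner and Parsa \cite{EP} reduce the rank problem in linear time to computing the Betti numbers of a two-dimensional simplicial complex $X$ of size $O(N)$. To see this, take a circle for each row and, for each column, a sphere with one hole per non-zero entry, glued to the corresponding circles. Then $H_2(X)$ is the kernel of the matrix. The Euler characteristic and the number of components are found in linear time, so it is enough to compute one of $\dim H_1(X)$ and $\dim H_2(X)$. After a barycentric subdivision, the vertices of $X$ are colored by $\{0,1,2\}$ so that no simplex repeats a color.

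For the exponent $a$, let $P$ be the subsets of $\{0,1,2\}$ under reverse inclusion, so that $t=20$. Let $K(I)$ have one vertex for each simplex of $X$ with color set $I$, including the empty simplex for $I=\emptyset$. The maps pass to the face with the given colors. Then $n=O(N)$, and $E_\emptyset$ is the opposite of the face poset of $X$. By Lemma~\ref{lem:betti}, $\beta_{2,\emptyset}(C_0)=\dim H_1(X)$.

For the exponent $b$, start with the face poset of $X$. For each color $i$, add a grade $a_i$ below the set $U_i$ of simplices containing that color. Add a top grade $x$, and let $K$ be a single vertex everywhere. Then $n=3$ and $t=O(N)$. The order complex of $P_{<x}$ is a subdivision of $X$ with cones attached along the $U_i$. Each $U_i$ is a disjoint union of posets with a least element, so $H_j(P_{<x})\cong H_j(X)$ for $j\geq2$. By Lemma~\ref{lem:betti}, $\beta_{2,x}(C_0)=\dim H_1(P_{<x})$. The Euler characteristic and the number of components of $P_{<x}$ now give $\dim H_2(X)$.

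(2) We use color coding \cite{AYZ}. Color the vertices randomly by $\mathbb Z/k$ and keep only the edges that increase the color by one. A given $k$-cycle survives with constant probability. Split each vertex $v$ of color $0$ into a source $v$ and a sink $v'$. We obtain a layered acyclic graph in which $v$ reaches $v'$ exactly if a surviving $k$-cycle passes through $v$. For each such $v$, add grades $v^*$ and $x_v$ with $v\prec v^*\prec x_v$ and $v'\prec x_v$. The result is the Hasse diagram of a poset $U$.

Obtain $P$ by adding two incomparable grades below all of $U$, and let $K$ be a single vertex everywhere. Then $n=2$ and $t=O(m)$. The order complex of $P_{<x_v}$ is the suspension of that of $U_{<x_v}=\{v,v^*\}\cup U_{\leq v'}$. By Lemma~\ref{lem:betti}, $\beta_{2,x_v}(C_0)=\dim\tilde H_0(U_{<x_v})$, which is zero if and only if $v\leq v'$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

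We have determined the worst-case cost of replacing the chain complex of a poset tower by projective modules. A PiRep costs $\Theta(nt)$, every two further degrees cost another factor of $t$, and the whole complex can require exponential size. In the optimal constructions, each column has a constant number of entries and is read off from tables.

The remaining gaps concern minimal matrices. The running time for extending a minimal presentation is a factor $\log\log n$ above the lower bound. Theorem~\ref{thm:hard} is conditional and treats $n$ and $t$ separately, so it does not exclude a bound such as $\tilde O(nt(n+t))$ for the minimal second term. Finally, \textsc{Minimize} is proved only over $\F_2$. Over other fields, the relations form signed graphs.

\begin{thebibliography}{99}\small
\bibitem{AN} I. Abraham and O. Neiman. Using petal-decompositions to build a low stretch spanning tree. \emph{SIAM J. Comput.} 48, 2019.
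\bibitem{AYZ} N. Alon, R. Yuster, and U. Zwick. Color-coding. \emph{J. ACM} 42, 1995.
\bibitem{ASS} I. Assem, D. Simson, and A. Skowro\'nski. \emph{Elements of the Representation Theory of Associative Algebras}, Vol.~1. Cambridge University Press, 2006.
\bibitem{BDKRS} U. Bauer, T. K. Dey, M. Kerber, F. Russold, and M. S\"ols. Fast free resolutions of bifiltered chain complexes. arXiv:2512.08652, 2025.
\bibitem{BD} A. Brown and O. Draganov. Discrete microlocal Morse theory. arXiv preprint, 2024.
\bibitem{CSV} W. Chach\'olski, M. Scolamiero, and F. Vaccarino. Combinatorial presentation of multidimensional persistent homology. \emph{J. Pure Appl. Algebra} 221, 2017.
\bibitem{DFW} T. K. Dey, F. Fan, and Y. Wang. Computing topological persistence for simplicial maps. In \emph{Proc. SoCG}, 2014.
\bibitem{DLM} T. K. Dey, M. Lavrenko, and S. Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934, 2026.
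\bibitem{DR} T. K. Dey and F. Russold. Computing projective implicit representations from poset towers. arXiv:2505.08755, 2025.
\bibitem{ELZ} H. Edelsbrunner, D. Letscher, and A. Zomorodian. Topological persistence and simplification. \emph{Discrete Comput. Geom.} 28, 2002.
\bibitem{EP} H. Edelsbrunner and S. Parsa. On the computational complexity of Betti numbers: reductions from matrix rank. In \emph{Proc. SODA}, 152--160, 2014.
\bibitem{ES} P. Erd\H{o}s and H. Sachs. Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl. \emph{Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg} 12, 1963.
\bibitem{Gale} D. Gale. Neighborly and cyclic polytopes. \emph{Proc. Sympos. Pure Math.} 7, 1963.
\bibitem{IMH} O. H. Ibarra, S. Moran, and R. Hui. A generalization of the fast LUP matrix decomposition algorithm and applications. \emph{J. Algorithms} 3, 1982.
\bibitem{KaS} E. Kaltofen and B. D. Saunders. On Wiedemann's method of solving sparse linear systems. In \emph{Proc. AAECC-9}, LNCS 539, 1991.
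\bibitem{KeS} M. Kerber and H. Schreiber. Barcodes of towers and a streaming algorithm for persistent homology. \emph{Discrete Comput. Geom.} 61, 2019.
\bibitem{LW} M. Lesnick and M. Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. \emph{SIAM J. Appl. Algebra Geom.} 6, 2022.
\bibitem{LMS} Y. Luo, D. Morozov, and L. Scoccola. Computing Betti tables and minimal presentations of zero-dimensional persistent homology. arXiv:2410.22242, 2024.
\bibitem{Mit} B. Mitchell. Rings with several objects. \emph{Adv. Math.} 8, 1972.
\bibitem{NW} C. St. J. A. Nash-Williams. Decomposition of finite graphs into forests. \emph{J. London Math. Soc.} 39, 1964.
\bibitem{PVW} M. Probst Gutenberg, V. Vassilevska Williams, and N. Wein. New algorithms and hardness for incremental single-source shortest paths in directed graphs. In \emph{Proc. STOC}, 2020.
\bibitem{Riz} R. Rizzi. Minimum weakly fundamental cycle bases are hard to find. \emph{Algorithmica} 53, 2009.
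\bibitem{Rus} F. Russold. The complexity of computing homology and homotopy groups of finite topological spaces. arXiv:2612.05892, 2026.
\bibitem{Wie} D. H. Wiedemann. Solving sparse linear equations over finite fields. \emph{IEEE Trans. Inform. Theory} 32, 1986.
\end{thebibliography}

\appendix

\section{Missing proofs from Sections~\ref{sec:background} and~\ref{sec:theory}}\label{app:proofs}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
If an $\ell$-simplex is the image of a simplex, then it is also the image of an $\ell$-dimensional face of that simplex. So $\rad C_\ell(x)$ is spanned by the $\ell$-simplices $\sigma\in K(x)$ that are not generated at $x$. The remaining $\ell$-simplices form a basis of $C_\ell(x)/\rad C_\ell(x)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:betti}]
The numbers $\beta_{i,x}(C_0)$ are the dimensions of the homology of $B(C_0)(x)$ modulo its radical. In degree $i$, this quotient has the basis $[v;\{x_0<\dots<x_{i-1}<x\}]$ with $v\in K(x_0)$. For $i\geq1$, these elements correspond to the chains with $i$ elements in $E_x$. The single element in degree $0$ corresponds to the empty chain. The term of $\delta$ that deletes $x$ lies in the radical, and the other terms give the augmented simplicial boundary.
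\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:assemble}]
The identities \eqref{eq:lifts} and $p^1p^2=0$ give $d_\ell d_{\ell+1}=0$. Consider the morphism $(u,v)\mapsto\alpha u$. It sends $\ker d_\ell$ to cycles and $\im d_{\ell+1}$ to boundaries, and we check at each grade that it induces an isomorphism on homology.

If $\alpha u$ is a cycle, then $f^0u\in\ker\alpha=\im p^1$, so $(u,v)\in\ker d_\ell$ for some $v$. This proves surjectivity. Now let $(u,v)\in\ker d_\ell$ and suppose that $\alpha u$ is a boundary. Then $u=f^0a+p^1b$ for some $a$ and $b$. Subtracting $d_{\ell+1}(a,b,0)$ leaves an element $(0,v')$ with $p^1v'=0$. Hence $v'\in\im p^2$, and $(u,v)\in\im d_{\ell+1}$.
\end{proof}

\section{The Complement routine}\label{app:complement}

\begin{proposition}\label{prop:complement}
Let $W$ be a matrix over $\F_2$ with $r\leq N$ rows, at most $N$ columns, and $O(N)$ non-zero entries. Vectors whose classes form a basis of $\F_2^r/\im W$ can be computed deterministically in $O(Nr^{\omega-1})$ time, or in $\tilde O(rN)$ time with error probability at most $N^{-c}$ for any fixed $c$.
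\end{proposition}

\begin{proof}
A maximal independent set of rows of an $r\times N$ matrix can be found in $O(Nr^{\omega-1})$ time \cite{IMH}. The space $\im W$ projects isomorphically onto these coordinates, so the unit vectors of the other rows are a solution.

For the randomized bound, we use a theorem of Kaltofen and Saunders \cite{KaS}. The rank of an $r\times r$ matrix over a finite field $\mathbb K$ can be found with $O(r)$ matrix-vector products and $\tilde O(r^2)$ further field operations, with error probability $O(r^2/|\mathbb K|)$. We take an extension $\mathbb K$ of $\F_2$ whose size is a sufficiently large polynomial in $N$. For a rectangular matrix $J$ with $r$ rows, we apply the theorem to $J\Lambda J^{\mathsf T}$, where $\Lambda$ is a random diagonal matrix. By the Cauchy--Binet formula, the principal minor of $J\Lambda J^{\mathsf T}$ on a maximal independent set of rows of $J$ is a non-zero polynomial of degree at most $r$ in the entries of $\Lambda$. So the rank is preserved with probability at least $1-r/|\mathbb K|$. Thus $\rank J$ can be computed in $\tilde O(rN)$ time whenever $J$ and $J^{\mathsf T}$ can be applied to a vector in $\tilde O(N)$ time.

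First compute $\beta=r-\rank W$, and stop if $\beta=0$. Otherwise, choose a uniformly random $r\times(\beta-1)$ Toeplitz matrix $T$ and a uniformly random vector $z$, both over $\F_2$. For each $u\neq0$, the vector $Tu$ is uniformly distributed, so it lies in $\im W$ with probability $2^{-\beta}$. By a union bound, the columns of $T$ are independent modulo $\im W$ with probability at least $1/2$. In that case they span a hyperplane together with $\im W$, and $z$ lies outside it with probability $1/2$.

Hence the $\beta$ columns of $(T\ z)$ are a solution with probability at least $1/4$. We test this by checking whether $(W\ T\ z)$ has rank $r$. Toeplitz matrices are applied by fast polynomial multiplication, so the test takes $\tilde O(rN)$ time. With the required probability, one of $O(\log N)$ independent trials succeeds and all rank computations are correct.
\end{proof}

\end{document}
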